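\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CS}{\texttt{CountSketch}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zA}{\bs{z}^{(A)}}
\DeclareMathOperator{\sgn}{sgn}

\title{Signs of Laplace Noise: A Short Proof of the\\ Quadratic Attack on CountSketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
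\maketitle

\begin{abstract}
Cohen, Nelson, Sarl\'os, and Stemmer showed that $O(\ell^2)$ non-adaptive queries to any correct
heavy hitters estimator for a CountSketch with $\ell$ rows suffice to construct a vector in
$\{-1,0,1\}^n$ whose sketch is strongly biased. We give a short, self-contained proof. We query
with Laplace noise and build the adversarial vector from its signs. The sign is the score function
of the Laplace distribution, so the correlation that drives the attack is given exactly by the
fundamental theorem of calculus. The rest is a computation of second moments. The proof uses no
normal approximation, lets the estimator see the whole sketch and the hash functions, and needs
only pairwise independent hashing.
\end{abstract}

\section{Introduction}

\CS~\cite{CCF} compresses a vector in $\R^n$ to $\ell$ rows of $b$ signed sums. With
$b=O(1/\epsilon)$, the sketch identifies the keys that carry an $\epsilon$ fraction of the squared
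norm. It does so for exponentially many inputs in $\ell$, provided that they are chosen
independently of the hash functions.

Once inputs can depend on earlier answers, far fewer are supported. The median estimator breaks
after $O(\ell)$ queries, while estimators based on differential privacy withstand a number that is
roughly quadratic in $\ell$~\cite{HKMMS,CLNSSS}. Cohen, Nelson, Sarl\'os, and
Stemmer~\cite{CNSS} gave a matching \emph{universal} attack. Against any correct estimator, even
one that is unknown and changes over time, $O(\ell^2)$ queries yield a noise vector whose sketch
suggests a heavy key that is not there.

Their analysis has several stages. It replaces the measurements by normal variables and argues
that the estimator can be restricted to $\ell$ of them. A likelihood ratio bound then extends
correctness from the value $0$ to an interval around it. Finally, it conditions on the empirical
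bias of the noise, obtains a gap in reporting probabilities from an averaging lemma and a symmetry
lemma, and integrates over the bias. Approximation errors are absorbed in the symbol $\approx$.

\subsection*{Contribution}

We prove the main theorem of~\cite{CNSS} (``Adversarial input,'' Section~3.2 there) without any of
these stages. Theorem~\ref{thm:main} gives the mean and the variance of the bias, and the
probability of success, with explicit error terms. As in~\cite{CNSS}, the attack makes $O(\ell^2)$
non-adaptive queries of polynomial support size, uses one bit of each answer, and returns a vector
in $\{-1,0,1\}^n$. Correctness is used at only two values of the attacked key.

We make one substantive change to the attack: each $\pm1$ noise entry of a query is multiplied by
an independent exponential variable. This costs a constant factor in the number of queries. For
the unmodified attack, in the normal model in which~\cite{CNSS} analyze it, the same proof gives
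their exact constant (Remark~\ref{rem:normal}).

\medskip\noindent{\bf Technique.}
A query consists of a value on a key $h$ and noise $\bs z$ on other keys. Suppose that a vector
$\bs x$, supported on the noise keys, has the same sketch as the unit vector $\bs e_h$. Then the
estimator cannot tell raising key $h$ from sliding the noise along $\bs x$. Its answer must change
during the slide, so it is correlated with the logarithmic derivative of the noise density along
$\bs x$. For Laplace noise this derivative is $\ip{\bs x}{\sgn\bs z}$. The rows of the sketch are
nearly orthogonal, which lets us choose $\bs x$ so that $\ip{\bs x}{\sgn\bs z}$ is, up to scaling
and a small error, the bias of the vector $\sgn\bs z$. We add up these sign vectors, each
multiplied by its answer.

\medskip\noindent{\bf Related work.}
The outline of the attack, with a random value on one key, disjoint noise vectors, and a signed
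sum, is from~\cite{CNSS}, who build on~\cite{CLNSSS}. Writing a correlation as a derivative and
integrating over the parameter is the standard proof of the fingerprinting
lemma~\cite{SU,DSSUV,BSU}. Cai, Wang, and Zhang~\cite{CWZ} formulate it for general score functions,
and the Gaussian case is Stein's identity~\cite{Stein}. Lemma~\ref{lem:score} is an instance of
this method. Our contribution is to apply it in the input space with Laplace noise, where it is
exact for the actual sketch and produces a vector of signs.

The closest later works attack norm estimation from arbitrary linear sketches, a problem introduced
by Hardt and Woodruff~\cite{HW}. Ahmadian, Cohen, and Stemmer~\cite{ACS} use Gaussian noise and
$\tilde O(k^2)$ queries, where $k$ is the total number of measurements (here $k=\ell b$). They
construct a real vector that fools the optimal estimator for their query distribution. Their proof
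goes through a sufficient statistic, a gain lemma for a trapezoidal signal density, and a norm
bound for adaptively signed Gaussian sums. Cohen and Stemmer~\cite{CoSt} extend this gain lemma
and, using many adaptive rounds, force the responder itself to err. These results cover more
sketches than ours and need more machinery. Our $\bs x$ plays the role of their hidden estimation
direction, and our responder is essentially their informed responder.

\medskip\noindent{\bf Overview.}
Section~\ref{sec:attack} describes the attack and derives the theorem from a lemma about one
query. Sections~\ref{sec:sketch} and~\ref{sec:mean} prove that lemma. Section~\ref{sec:ams} applies
the theorem to the AMS sketch.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\sd$ for
the standard deviation. The function $\sgn$ acts entrywise, with $\sgn 0=0$. A \emph{Laplace}
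variable has density $\frac12e^{-|z|}$. Its sign is uniform, and its square has mean $2$ and
variance $20$.

Key $i$ is an \emph{$\epsilon$-heavy hitter} of $\bs v$ if $v_i^2\ge\epsilon\|\bs v\|^2$. A heavy
hitters estimator maps a sketch to a set of reported keys. It \emph{errs} if it omits a heavy
hitter or reports a key of value $0$.

\subsection{\CS}

Let $d=\ell b$. The sketch of $\bs v\in\R^n$ is $A\bs v$, where $A\in\R^{d\times n}$ has columns
$\bs a_1,\dots,\bs a_n$. Each column consists of $\ell$ independent blocks of length $b$. Each block
has one nonzero entry, a uniform sign in an independent uniform position. Therefore
\begin{equation}\label{eq:columns}
\|\bs a_i\|^2=\ell,\qquad \E[\bs a_i\bs a_i^\top]=I/b .
\end{equation}
We assume that the columns are pairwise independent, which includes fully random hashing. Nothing
else about $A$ is used.

\subsection{Adversarial Input}

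Key $h$ takes part in $\ell$ measurements. Multiplied by the corresponding signs of $h$, these are
its \emph{adjusted measurements}, and their average is $\ip{\bs a_h}{A\bs v}/\ell$.

\begin{definition}[\cite{CNSS}]
An attack that outputs a key $h$ and a nonzero $\zA\in\{-1,0,1\}^n$ with $z^{(A)}_h=0$ has
\emph{normalized bias}
\[
Z:=\frac{\ip{\bs a_h}{A\zA}/\ell}{\|\zA\|/\sqrt b}\ .
\]
It is \emph{$(B,\beta)$-adversarial} if $\Pr[Z\ge\sqrt B]\ge1-\beta$, over $A$ and the interaction.
\end{definition}

For comparison, an output that is independent of a fully random $A$ has $\E Z=0$ and
$\sd(Z)=1/\sqrt\ell$.

\section{Attack Description}\label{sec:attack}

\subsection{Query Vectors}

The attack, Algorithm~\ref{alg}, has integer parameters $r,m$ with $rm<n$ and a real parameter
$c\ge1$. The supports are disjoint, so almost surely $\zA\in\{-1,0,1\}^n$, $z^{(A)}_h=0$, and
$\|\zA\|=\sqrt{rm}$.

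\begin{algorithm2e}[h]
\caption{Universal attack with Laplace tails}\label{alg}
\DontPrintSemicolon
Fix a key $h$ and disjoint sets $S_1,\dots,S_r\subset[n]\setminus\{h\}$ of size $m$, and let
$\sigma:=\sqrt{m/b}$\;
\For{$t\in[r]$}{
  Draw $w_t$ uniformly from $[0,c]$\;
  Draw a tail $\bs z^{(t)}$ with independent Laplace entries on $S_t$ and zeros elsewhere\;
  Query $\bs v^{(t)}:=w_t\sigma\bs e_h+\bs z^{(t)}$\;
  Set $s_t:=1$ if $h$ is reported and $s_t:=-1$ otherwise\;
}
\Return $h$ and $\zA:=\sum_{t}s_t\sgn\bs z^{(t)}$
\end{algorithm2e}

The responder knows $A$, $h$, and the sets $S_t$. Let $\F_t$ be the history before step $t$: the
matrix $A$, all earlier queries and answers, and the responder's state. Based on $\F_t$, the
responder picks an arbitrary randomized estimator, which it then applies to $A\bs v^{(t)}$. Thus,
given $\F_t$ and the query, $s_t$ has mean $f_t(A\bs v^{(t)})$ for a measurable
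$f_t:\R^d\to[-1,1]$ determined by $\F_t$. We measure the error of this estimator by
\[
\delta_t:=\Pr[s_t=1\mid\F_t,\,w_t=0]+\Pr[s_t=-1\mid\F_t,\,w_t=c]\in[0,2],
\qquad \Delta:=\frac1r\sum_{t}\delta_t .
\]

\subsection{Universal Attack}

Let $X_t:=s_t\ip{\bs a_h}{A\sgn\bs z^{(t)}}/\sigma$ be the contribution of query $t$ to the bias,
and put
\[
\eta:=7d\sqrt{\ell/m}.
\]
The attacker can make $\eta$ as small as desired by increasing $m$, with no additional queries. We
prove the following lemma in Section~\ref{sec:mean}.

\begin{lemma}[One query]\label{lem:one}
For every $t$, we have $\E X_t^2=\ell$ and
\[
\E[X_t\mid\F_t]=\frac{2(1-\delta_t)}{c}+R_t,\qquad\text{where }\E R_t^2\le\eta^2 .
\]
\end{lemma}

\begin{theorem}[Adversarial input]\label{thm:main}
Against every responder, Algorithm~\ref{alg} with $r=B\ell^2$ queries satisfies
\begin{align}
\bigl|\E Z-2\sqrt B/c\bigr|&\le\sqrt B\,\bigl(2\,\E\Delta/c+\eta\bigr),\label{eq:mean}\\
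\bigl|\sd(Z)-1/\sqrt\ell\bigr|&\le\sqrt B\,\bigl(2\,\sd(\Delta)/c+\eta\bigr)+(2+\eta)/\ell,
\label{eq:var}\\
\Pr\bigl[Z<\sqrt B/c\bigr]&\le\Pr[\Delta>1/4]+8c^2\bigl(\eta^2+1/(B\ell)\bigr).\label{eq:tail}
\end{align}
\end{theorem}

In particular, when the responder's error is negligible and $m$ and $\ell$ are large, the average
adjusted measurement of $\zA$ has mean $\approx\frac2c\sqrt{B/b}\,\|\zA\|$ and variance
$\approx\|\zA\|^2/(\ell b)$. This is the form in which~\cite{CNSS} state the theorem.

\begin{proof}
Since $\|\zA\|=\sigma\sqrt{rb}$, we have $Z=\sum_tX_t/(\ell\sqrt r)=\frac{\sqrt B}{r}\sum_tX_t$.
Write $\gamma_t:=\E[X_t\mid\F_t]$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:split}
Z=\frac{2\sqrt B}{c}(1-\Delta)+\sqrt B\,R+M,\qquad
R:=\frac1r\sum_tR_t,\qquad M:=\frac{\sqrt B}{r}\sum_t(X_t-\gamma_t),
\end{equation}
and $\E R^2\le\eta^2$ by convexity. The terms of $M$ are martingale differences, so $\E M=0$ and
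\[
\E M^2=\frac{B}{r^2}\sum_t\bigl(\ell-\E\gamma_t^2\bigr)
=\frac1\ell-\frac1{\ell^2}\cdot\frac1r\sum_t\E\gamma_t^2 .
\]
As $\E\gamma_t^2\le(2+\eta)^2$, this gives $1/\sqrt\ell-(2+\eta)/\ell\le\sd(M)\le1/\sqrt\ell$.

Taking expectations in~\eqref{eq:split} proves~\eqref{eq:mean}, and the triangle inequality for
$\sd$ proves~\eqref{eq:var}. If $\Delta\le1/4$ and $Z<\sqrt B/c$, then
$|\sqrt B\,R+M|>\sqrt B/(2c)$. Since $\E(\sqrt B\,R+M)^2\le2(B\eta^2+1/\ell)$, Markov's inequality
proves~\eqref{eq:tail}.
\end{proof}

It remains to check that a correct responder has small $\Delta$. Call the responder
\emph{$\delta$-correct} if, at each step, it would err with probability at most $\delta$ if $w_t$
were set to $0$, and likewise if $w_t$ were set to $c$. The probability is over $A$, the history,
the tail, and the responder's coins. These inputs do not depend on $A$, so the usual guarantee for
non-adaptive inputs suffices.

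\begin{corollary}\label{cor:main}
Let $c^2=\max\{1,\,3\epsilon b/(1-\epsilon)\}$, which is $O(1)$ when $\epsilon\le1/2$ and
$b=O(1/\epsilon)$. Let $B>1$, $r=\lceil c^2B\ell^2\rceil$, and $m\ge500\,rd^2$. Against every
$\delta$-correct responder, Algorithm~\ref{alg} is $\bigl(B,\ 8\delta+9/(B\ell)\bigr)$-adversarial.
\end{corollary}

\begin{proof}
By Chebyshev's inequality,
\begin{equation}\label{eq:norm}
\Pr\bigl[m\le\|\bs z^{(t)}\|^2\le3m\bigr]\ge1-20/m .
\end{equation}
On this event $(1-\epsilon)c^2\sigma^2\ge\epsilon\|\bs z^{(t)}\|^2$, so $h$ is a heavy hitter when
$w_t=c$. When $w_t=0$, its value is $0$. Hence $\E\Delta\le2\delta+20/m$, and
$\Pr[\Delta>1/4]\le8\delta+80/m$. Apply~\eqref{eq:tail} with $r/\ell^2\ge c^2B$ in place of $B$, and
note that $80/m+8c^2\eta^2\le472\,c^2\ell d^2/m\le1/(B\ell)$.
\end{proof}

If correctness holds conditionally on the history, as it does in the model of~\cite{CNSS}, then
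$\delta_t\le2\delta+20/m$ always. For $\delta\le1/10$ we then have $\Delta\le1/4$, and the term
$8\delta$ can be dropped.

\begin{remark}
The analysis in~\cite{CNSS} treats the steps as independent, so it has no counterpart to the term
$\sd(\Delta)$ in~\eqref{eq:var}. For responders with state, this term is needed. Let an accurate
responder toss one coin at the start and, on heads, flip each answer independently with probability
$\delta$. Then $\sd(\Delta)\approx\delta$, and~\eqref{eq:split} shows that $\sd(Z)\gg1/\sqrt\ell$
when $\delta\gg c/\sqrt{B\ell}$ and $m$ is large.
\end{remark}

\subsection{Attack with an inner-product estimator}

Here the estimator gets the sketches of $\bs v$ and $\bs u$. It should return $-1$ if
$\ip{\bs v}{\bs u}=0$, and $1$ if $\ip{\bs v}{\bs u}^2\ge\epsilon\|\bs v\|^2\|\bs u\|^2$. For
$\bs u=\bs e_h$ these are the heavy hitters requirements for key $h$, and the second sketch
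$\bs a_h$ is already known to our responder. Theorem~\ref{thm:main} and Corollary~\ref{cor:main}
therefore hold with $s_t$ the answer on $(\bs v^{(t)},\bs e_h)$.

\section{Sketch distribution}\label{sec:sketch}

Fix a step $t$, and view the tail as a vector $\bs z\in\R^m$. Let $H\in\R^{d\times m}$ have the
columns $\bs a_i/\sigma$ for $i\in S_t$, and set
\[
\bs a:=\bs a_h,\qquad \bs y:=H^\top\bs a,\qquad D:=\|HH^\top-I\|_F .
\]
Then the responder sees $\sigma(w_t\bs a+H\bs z)$, and $X_t=s_t\ip{\bs y}{\sgn\bs z}$.

\begin{lemma}\label{lem:moments}
$\E\|\bs y\|^2=\ell$ and $\E D^2\le d^2/m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:columns} and pairwise independence, $\E\ip{\bs a_i}{\bs a}^2=\ell/b$ for $i\in S_t$.
Hence $\E\|\bs y\|^2=m\ell/(b\sigma^2)=\ell$. Next,
$HH^\top-I=\sigma^{-2}\sum_{i\in S_t}(\bs a_i\bs a_i^\top-I/b)$ is a sum of pairwise independent
centered matrices, and $\|\bs a_i\bs a_i^\top\|_F=\ell$. Hence $\E D^2\le m\ell^2/\sigma^4=d^2/m$.
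\end{proof}

\section{Mean Estimation with Laplace Noise}\label{sec:mean}

\begin{lemma}[Score identity]\label{lem:score}
Let $H$, $\bs a$, $\bs x$ be fixed with $H\bs x=\bs a$, and let $f:\R^d\to[-1,1]$ be measurable. Let
$\bs z\in\R^m$ have independent Laplace entries, and define $g(w):=\E_{\bs z}f(w\bs a+H\bs z)$. For
$w$ uniform in $[0,c]$ and independent of $\bs z$,
\[
\E\bigl[f(w\bs a+H\bs z)\,\ip{\bs x}{\sgn\bs z}\bigr]=\frac{g(c)-g(0)}{c}.
\]
\end{lemma}

\begin{proof}
Let $p(\bs z)=2^{-m}e^{-\|\bs z\|_1}$ be the density of $\bs z$. Since
$w\bs a+H\bs z=H(\bs z+w\bs x)$, we have $g(w)=\int f(H\bs u)\,p(\bs u-w\bs x)\,d\bs u$. For fixed
$\bs u$, the function $w\mapsto p(\bs u-w\bs x)$ is continuous and piecewise smooth, with derivative
$\ip{\bs x}{\sgn(\bs u-w\bs x)}\,p(\bs u-w\bs x)$. Therefore
\[
g(c)-g(0)=\int_0^c\!\!\int f(H\bs u)\,\ip{\bs x}{\sgn(\bs u-w\bs x)}\,p(\bs u-w\bs x)\,d\bs u\,dw ,
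\]
where Fubini's theorem applies because the integrand is at most $\|\bs x\|_1\,p(\bs u-w\bs x)$ in
absolute value. Substitute $\bs z=\bs u-w\bs x$ and divide by $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Condition on $\F_t$. The vector $\sgn\bs z$ is uniform in $\{-1,1\}^m$, so for every fixed $\bs q$,
\begin{equation}\label{eq:signs}
\E\bigl[(s_t\ip{\bs q}{\sgn\bs z})^2\mid\F_t\bigr]=\|\bs q\|^2,
\qquad\text{and hence}\qquad
\bigl|\E[s_t\ip{\bs q}{\sgn\bs z}\mid\F_t]\bigr|\le\|\bs q\| .
\end{equation}
Taking $\bs q=\bs y$ and using Lemma~\ref{lem:moments} gives $\E X_t^2=\ell$. By the same lemma, it
now suffices to show that $R_t:=\E[X_t\mid\F_t]-2(1-\delta_t)/c$ satisfies
$|R_t|\le7\sqrt\ell\,D$.

Suppose that $D\le1/2$, so that $HH^\top\succeq I/2$. The residual
$\bs a-H\bs y=(I-HH^\top)\bs a$ has norm at most $\sqrt\ell\,D$. It therefore equals $H\bs q$ for
some $\bs q$ with $\|\bs q\|\le\sqrt{2\ell}\,D$. Apply Lemma~\ref{lem:score} with
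$\bs x=\bs y+\bs q$ and $f(\cdot)=f_t(\sigma\,\cdot)$. By the definition of $\delta_t$ we have
$g(c)-g(0)=2(1-\delta_t)$, so
\[
\E[X_t\mid\F_t]+\E[s_t\ip{\bs q}{\sgn\bs z}\mid\F_t]=\frac{2(1-\delta_t)}{c}.
\]
By~\eqref{eq:signs}, $|R_t|\le\|\bs q\|\le\sqrt{2\ell}\,D$.

If $D>1/2$, then~\eqref{eq:signs} and $c\ge1$ give
$|R_t|\le\|\bs y\|+2\le\sqrt{\ell(1+D)}+2\le\sqrt\ell\,(3+D)\le7\sqrt\ell\,D$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next two remarks compare its parameters
with those of~\cite{CNSS}.

\begin{remark}[The original constant]\label{rem:normal}
In the normal model of~\cite{CNSS}, the responder sees $\sigma(w_t\bs 1+\bs z)$, with $\bs z$
standard normal in $\R^\ell$ and $w_t$ uniform in $[a,c+2a]$ for a small scalar $a$. The
contribution of a query is $X_t=s_t\ip{\bs 1}{\bs z}$, so $\E X_t^2=\ell$. The proof of
Lemma~\ref{lem:score} works on any interval, and for the normal density it gives $\bs z$ in place of
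$\sgn\bs z$. With $H=I$ and $\bs x=\bs 1$, it yields $\E[X_t\mid\F_t]=2(1-\delta_t)/(c+a)$ exactly,
where $\delta_t\le2\delta$ is the error at the two endpoints. The proof of Theorem~\ref{thm:main},
now with $R=0$, gives $\E Z=(1-O(\delta))\,2\sqrt B/(c+a)$, which is their constant, and the
variance estimate as before.
\end{remark}

\begin{remark}[Support size]
Our $m$ is quadratic in $b$, whereas that of~\cite{CNSS} is linear. Under fully random hashing we
can remove this loss, up to a logarithm. The matrix Chernoff bound~\cite{Tropp} states that a sum of
independent positive semidefinite $d\times d$ matrices, each of norm at most $L$, with total mean
$I$, is $\succeq I/2$ except with probability $de^{-1/(8L)}$. For $HH^\top$ we have $L=d/m$. When
$HH^\top\succeq I/2$, the proof above gives $R_t^2\le2\|(I-HH^\top)\bs a\|^2$, whose expectation is
at most $2m\ell^2/(b\sigma^4)=2\ell d/m$. Otherwise $|R_t|\le\|\bs y\|+2\le3d$. So
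Theorem~\ref{thm:main} also holds with $\eta^2=2\ell d/m+9d^3e^{-m/(8d)}$.
\end{remark}

\section{Extension: The AMS Sketch}\label{sec:ams}

The AMS sketch~\cite{AMS} is the case $b=1$. Consider a norm estimator that, with error probability
at most $\delta$, returns $-1$ when $\|\bs v\|^2\le\tau^2$ and $1$ when
$\|\bs v\|^2\ge(1+\epsilon)\tau^2$. Choose units so that $\tau^2=3m$, and let $c^2=2+3\epsilon$. On
the event in~\eqref{eq:norm}, the correct answer is $-1$ at $w_t=0$ and $1$ at $w_t=c$. Hence
$\E\Delta\le2\delta+40/m$. By Cauchy--Schwarz, $\|A\zA\|^2/\ell\ge Z^2\|\zA\|^2$. So
by~\eqref{eq:tail}, for $m$ large, $\lceil c^2B\ell^2\rceil$ queries produce a vector whose squared
norm the sketch overestimates by a factor of at least $B$, except with probability
$O(\delta+1/(B\ell))$. This is the quadratic AMS attack of~\cite{CNSS}. We do not reprove their
finer bounds for small $\epsilon$ and small bias.

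\section*{Conclusion}

The quadratic attack follows from one derivative, once the noise is chosen so that its score is the
vector we wish to output. The argument needs only pairwise independent columns that
satisfy~\eqref{eq:columns}. It does rely on real-valued noise, and it would be interesting to find
an equally short exact analysis for queries with integer entries.

\end{document}
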